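\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{g^o}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\renewcommand{\phi}{\varphi}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1.} }
\newcommand{\epf}{\quad$\square$\medskip}

\begin{document}

\title[Closed almost Einstein manifolds]{Closed almost Einstein manifolds and their conformal infinity: rigidity and construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, on a closed almost Einstein manifold of even dimension, every proper almost Einstein structure of the conformal infinity extends to the whole manifold. It follows that such a manifold is conformal to $S^{r+1}\times B$ whenever one component of its conformal infinity is a special Einstein product $S^r\times B$. For these products this removes the hypotheses on conformal holonomy and on the fundamental group from the classification theorem of Gover and Leitner. The proof rests on a pointwise inequality for Poincar\'e-Einstein manifolds, valid in all dimensions, in which equality at a single point forces rigidity. We also construct examples showing that neither the parity of the dimension nor the sphere factor can be dispensed with.
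\end{abstract}

\section{Introduction}

Let $X^d$ be a compact connected manifold with boundary, and put $n=d-1$. A metric $\g$ on the interior is \emph{Poincar\'e-Einstein} (PE) if $\Ric=-n\g$ and $\g=s^{-2}g$, where $g$ is a metric on $X$ and $s$ is a defining function for $\partial X$. The conformal class induced on $\partial X$ is the conformal infinity, and a basic question is how far it determines $\g$. The round sphere has only the hyperbolic filling \cite{Qing,DJ,LQS}, and there are recent Liouville theorems for a flat conformal infinity \cite{LW,Loren,MWYZ}. On the other hand $S^{n-1}\times S^1$ can have several fillings \cite{HP}; for uniqueness under further hypotheses see \cite{CYZ}.

A \emph{directed almost Einstein} (AE) manifold $(M,c,I)$ is a conformal manifold with a non-zero parallel standard tractor $I$. This determines a density $\si$, called its scale, and an Einstein metric away from the zero set $\Sigma$ of $\si$. The structure is \emph{proper} if $\Sigma\neq\emptyset$. If $M$ is closed and $\Sigma$ is a non-empty hypersurface then, after normalising $|I|^2=1$, $M$ is a union of PE manifolds glued along their conformal infinity $\Sigma$ \cite{Go}. We write $\cK_c$ for the space of parallel tractors of $(M,c)$. Throughout, all structures are smooth and of Riemannian signature, $M$ is connected, and $d\geq4$.

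Consider closed connected Einstein manifolds $(A^r,g_A)$ and $(B^m,g_B)$ with
$$
\Ric^{g_A}=(r-1)g_A,\qquad \Ric^{g_B}=-(m-1)g_B,\qquad r\geq 1 .
$$
Then $A\times B$ is called a \emph{special Einstein product}. Here $B$ may be a circle of any length, and we also allow it to be a point. We write $S^r$ for the unit sphere. Gover and Leitner \cite{GL} showed that each linear coordinate on $S^{r+1}$ is the scale of an AE structure on $S^{r+1}\times B$, with conformal infinity $S^r\times B$. We call this the \emph{standard example}. Their global classification theorem is a converse.

\begin{theorem}\cite[Theorem 4.5]{GL}\label{old}
Let $(M,c,I)$ be a simply connected closed directed AE manifold whose conformal infinity $\Sigma$ is a special Einstein product $A^r\times B$. If the conformal holonomy groups of $\Sigma$ and $M$ coincide, then $A=S^r$ and $M$ is conformal to $S^{r+1}\times B$.
\end{theorem}

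\noindent The theory was carried further by Leitner, and by Armstrong and Leitner, who describe closed manifolds with several AE structures or with decomposable conformal holonomy \cite{Lei1,Lei2,AL}. In these results the holonomy reduction is assumed on $M$. Here we assume it only at infinity, and prove that it propagates.

\begin{theorem}\label{main}
Let $(M^d,c,I)$ be a closed directed AE manifold with $d$ even. Suppose that one component of $\Sigma$ is a hypersurface conformal to a special Einstein product $S^r\times B$. Then $(M,c,I)$ is the standard example on $S^{r+1}\times B$.
\end{theorem}

\noindent Nothing is assumed about the holonomy or topology of $M$, or about the other components of $\Sigma$. The Theorem comes from a general extension principle.

\begin{theorem}\label{ext}
Let $(M^d,c,I)$ be a closed directed AE manifold with $d$ even and $|I|^2=1$. Suppose that a component $\Sigma_0$ of $\Sigma$ admits a proper directed AE structure. Then $\Sigma=\Sigma_0$, and restriction is an isomorphism from $\cK_c\cap I^\perp$ onto the space $\cK_{\Sigma_0}$ of parallel tractors of $\Sigma_0$.
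\end{theorem}

\noindent In particular, in even dimensions $\dim\cK_c=1+\dim\cK_{\Sigma_0}$ for every component $\Sigma_0$ that is not conformally Einstein. So the condition $\dim\cK_c\geq2$, which is the hypothesis of \cite[Theorem 1.2]{GL}, can then be read off at infinity.

Both results follow from an inequality that holds in every dimension. For $S^r\times B$ it takes the following form. Near such a boundary component any PE metric can be written as $\g=\rho^{-2}(d\rho^2+\gamma_\rho)$, with
\begin{equation}\label{Tdef}
\gamma_\rho=(1-\rho^2/4)^2g_{S^r}+(1+\rho^2/4)^2g_B+\rho^nT+O(\rho^{n+1}).
\end{equation}
The tensor $T$ is trace-free and is not locally determined by the conformal infinity.

\begin{theorem}\label{pe}
Let $X^d$ be a PE manifold with a boundary component conformal to a special Einstein product $S^r\times B$. Then either $X$ is the half $S^{r+1}_+\times B$ of the standard example and $T=0$, or else $T(v,v)>0$ for every non-zero vector $v$ tangent to the factor $S^r$, at every point.
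\end{theorem}

\noindent When $B$ is a point the second case is impossible, as $T$ is trace-free, and we recover the rigidity of hyperbolic space. When $d$ is odd, the Theorem lets us replace the holonomy hypothesis by one scalar equation at one point; see Theorem \ref{global}.

It is natural to ask whether the holonomy hypothesis can simply be deleted from Theorem \ref{old}. It cannot, and both restrictions in Theorem \ref{main} are needed.

\begin{theorem}\label{ex}
The following simply connected manifolds carry directed AE structures whose conformal infinity is a connected special Einstein product:
\begin{enumerate}
\item $S^2\times S^{d-2}$ for each odd $d\geq5$, with $\Sigma=S^{d-2}\times S^1$;
\item $S^2\times S^k\times S^k$ for $k=2,3,4$, with $\Sigma=(S^k\times S^k)\times S^1$.
\end{enumerate}
In (2) the two $k$-spheres are scaled so that their product has $\Ric=(2k-1)g$.
\end{theorem}

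\noindent Part (1) is just the double of the AdS-Schwarzschild metric. Part (2) lies in the even dimensions $6,8,10$, and needs a non-trivial static black hole of mass exactly zero. In all these examples $B$ is a circle. We do not decide whether there are such examples with $A=S^r$ and $\dim B\geq2$ in odd dimensions, or with $A\neq S^r$ in the remaining even dimensions.

Our main tool is the subharmonicity of $|dV|^2-V^2$ for solutions of $\Delta V=(n+1)V$. This is due to Lee \cite{Lee}, and was applied to rigidity by Qing \cite{Qing}. They use positive $V$. We use solutions whose boundary value has a zero, since at such a zero the unknown scattering term of $V$ drops out and a Hopf-type barrier argument bounds the metric itself. Pointwise bounds of a different kind, for static metrics, appear in \cite{FHW}. The black holes of Section \ref{con} belong to a family studied by Horowitz, Wang and Ye \cite{HWY}, and the oscillation we exploit is the one found by B\"ohm \cite{Bohm}.

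Section \ref{theory} develops the general theory and proves Theorem \ref{ext}. The examples are constructed in Section \ref{con}, and the classification results are proved in Section \ref{class}.

\section{Tractor calculus and the extension of almost Einstein structures}\label{theory}

\subsection{Conventions}
We follow \cite{BEG,GL}, except that our Laplacian is $\Delta=\tr\nabla^2$. Given a metric $g\in c$, with Schouten tensor $P$ and $J=\tr P$, a standard tractor is a triple $U=(u,\mu,\nu)$, and the tractor metric is $h(U,U)=|U|^2=2u\nu+|\mu|^2$. The \emph{scale} $u$ of $U$ is a conformal density of weight one. The operator
$$
\DD u=\big(u,\ du,\ -\tfrac1d(\Delta u+Ju)\big)
$$
is conformally invariant. A tractor is parallel exactly when it is $\DD u$ with $\nabla^2u+uP$ pure trace; in that case $\nabla^2u+uP+\nu g=0$. The scale of a non-zero parallel tractor is non-zero on a dense set. If $I$ is parallel and $|I|^2=1$, then along $\Sigma$ the bundle $I^\perp$, with its metric, connection and scale map, is the tractor bundle of $\Sigma$ \cite[Theorem 4.5]{Go}.

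A PE manifold is the same as a compact AE manifold $(X,c,I)$ with $|I|^2=1$ whose scale $\si\geq0$ defines $\partial X$. We fix a metric in $c$ and write $s$ for the function representing $\si$, so that $|ds|=1$ along $\partial X$. Put
$$
Lu:=h(I,\DD u).
$$
In the interior we may compute in the metric $\g$, where $J=-d/2$ and $I=(1,0,\frac12)$. For $u=\si V$ this gives
\begin{equation}\label{inter}
Lu=V-\tfrac1d\Delta V,\qquad |\DD u|^2=|dV|^2-V^2+2V\,Lu .
\end{equation}
Derivatives and norms of $V$ refer to $\g$ unless we say otherwise. Note that $\DD u$ is parallel and orthogonal to $I$ if and only if $\nabla^2V=V\g$.

\subsection{Formal solutions}
Let $x$ be a density of weight one on an open part of the boundary. A \emph{formal solution} with boundary value $x$ is a smooth extension $u$ of $x$ with $Lu=O(s^d)$. The following is standard, cf.\ \cite{GZ}.

\begin{lemma}\label{formal}
Formal solutions exist and are unique modulo $O(s^{d+1})$. Replacing $u$ by $u+s^{d+1}f$ changes $|\DD u|^2$ by $-2(d+1)ufs^n+O(s^{n+1})$.
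\end{lemma}

\pf For $j\geq1$ we have $L(s^jf)=\frac jd(d+1-j)s^{j-1}f+O(s^j)$. The coefficient is non-zero for $j\leq d$, which gives the first claim. The second follows from
$$
\DD(s^{d+1}f)=(0,0,-(d+1)s^nf)+O(s^{n+1}).\quad\square
$$

We recall two facts from \cite[Chapter 4]{FG}. Each metric $\gamma$ in the conformal infinity determines, locally and uniquely, a normal form $\g=\rho^{-2}(d\rho^2+\gamma_\rho)$ with $\gamma_0=\gamma$. The family $\gamma_\rho$ has no linear term, and is determined by $\gamma$ modulo $O(\rho^n)$.

\begin{lemma}\label{comp}
Let $\g$ and $g^*$ be Einstein metrics in normal form near an open part of the boundary, with $\gamma_\rho=\gamma^*_\rho+\rho^nT+O(\rho^{n+1})$. Then $T$ is trace-free. Suppose further that $V=u/\rho$, with $u$ smooth and $u|_{\rho=0}=x$, satisfies $\nabla^2V=Vg^*$ and $|dV|^2-V^2=C$ with respect to $g^*$. Then $u$ is a formal solution for $\g$, and with respect to $\g$
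$$
|\DD u|^2=C-\rho^nT(\nabla x,\nabla x)+x\,O(\rho^n)+O(\rho^{n+1}).
$$
\end{lemma}

\pf Put $S=\frac12\gamma_\rho^{-1}\partial_\rho\gamma_\rho$ and define $S^*$ likewise. The normal component of the Einstein equation is
$$
\partial_\rho\tr S-\rho^{-1}\tr S+\tr S^2=0 .
$$
Now $S=O(\rho)$ and $S-S^*=O(\rho^{n-1})$. So $\delta=\tr S-\tr S^*$ satisfies $\delta=O(\rho^{n-1})$ and $\partial_\rho\delta-\rho^{-1}\delta=O(\rho^n)$. As $n\geq3$, comparing Taylor coefficients gives $\delta=O(\rho^{n+1})$. In particular $\tr T=0$. It follows that
$$
(\Delta_{\g}-\Delta_{g^*})V=\rho^2\delta\,\partial_\rho V+\rho^2(\Delta_{\gamma_\rho}-\Delta_{\gamma^*_\rho})V=O(\rho^{n+1}),
$$
so $Lu=O(\rho^d)$. Finally $|dV|^2_{\g}-|dV|^2_{g^*}=-\rho^nT(\nabla x,\nabla x)+O(\rho^{n+1})$, and the formula follows from \eqref{inter}. \epf

\subsection{A boundary invariant}
Let $\Sigma_0$ be a component of $\partial X$. Let $K\neq0$ be a parallel tractor on $\Sigma_0$, with scale $x$, and write $\Sigma_K$ for the zero set of $x$.

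\begin{proposition}\label{Pi}
If $u$ is a formal solution with boundary value $x$, then near $\Sigma_0$
\begin{equation}\label{Pidef}
|\DD u|^2=|K|^2-\si^n\,\Pi
\end{equation}
for a smooth density $\Pi$. Its restriction $\Pi_K$ to $\Sigma_K$ does not depend on the choice of $u$.
\end{proposition}

\pf Near a point where $x\neq0$, choose the boundary metric $\gamma$ in which $x=\pm1$. This is Einstein, with Schouten tensor $\lambda\gamma$ where $2\lambda=-|K|^2$. The warped product
$$
g^*=\rho^{-2}\big(d\rho^2+(1-\lambda\rho^2/2)^2\gamma\big)
$$
is Einstein, and on it $V=\pm(\rho^{-1}+\lambda\rho/2)$ satisfies $\nabla^2V=Vg^*$ and $|dV|^2-V^2=-2\lambda$. By Lemmas \ref{comp} and \ref{formal}, $|\DD u|^2-|K|^2$ vanishes to order $n$ at the points of $\Sigma_0$ where $x\neq0$. These are dense, so it does so along all of $\Sigma_0$. The last claim follows from Lemma \ref{formal}. \epf

This invariant has a sign, and is the only obstruction to extending $K$.

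\begin{theorem}\label{dich}
Let $X$ be a PE manifold and $K$ a proper directed AE structure on a component $\Sigma_0$ of $\partial X$. Then exactly one of the following holds:
\begin{enumerate}
\item $\Pi_K>0$ at every point of $\Sigma_K$;
\item $\Pi_K\equiv0$, $\partial X=\Sigma_0$, and $K$ extends to a parallel tractor on $X$ orthogonal to $I$.
\end{enumerate}
\end{theorem}

\pf Let $u$ be a formal solution with boundary value $x$, supported in a collar of $\Sigma_0$, and put $V_0=u/\si$. Then $(\Delta-d)V_0$ is $s^d$ times a smooth function on $X$. For $-1<\delta<d$ the operator $\Delta-d$ is an isomorphism $s^\delta C^{2,\alpha}\to s^\delta C^{0,\alpha}$, where the H\"older norms are those of $\g$ \cite{GrL,Lee}. Taking $\delta=n+\frac12$ we obtain $V=V_0+V_1$ with
$$
\Delta V=d\,V,\qquad |V_1|+|dV_1|\leq Cs^{n+1/2}.
$$
Set $G=|dV|^2-V^2$. Since $\Ric=-n\g$, the Bochner formula gives
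\begin{equation}\label{boch}
\Delta G=2\,|\nabla^2V-V\g|^2 .
\end{equation}
We have $|V_0|+|dV_0|\leq C(1+|u|/s)$. So by \eqref{inter},
\begin{equation}\label{est}
\big|\,G-|\DD u|^2\big|\leq C\,(1+|u|/s)\,s^{n+1/2}.
\end{equation}
Thus $G$ is continuous on $X$, equal to $|K|^2$ on $\Sigma_0$ and to $0$ on the rest of $\partial X$. At a zero of $x$ we have $|K|^2=|dx|^2\geq0$. Hence $|K|^2-G$ is superharmonic and non-negative on $\partial X$. By the strong maximum principle it is either positive in the interior or identically zero.

Suppose it is positive. From $\Delta s^j=j(j-n)s^j+O(s^{j+1})$ we see that $s^n+s^{n+1/2}$ is subharmonic on a thin collar of $\Sigma_0$. The maximum principle on this collar gives
$$
|K|^2-G\geq\varepsilon(s^n+s^{n+1/2})
$$
there, for some $\varepsilon>0$. Now approach $p\in\Sigma_K$ along a curve transverse to the boundary. On this curve $|u|\leq Cs$, so \eqref{Pidef} and \eqref{est} give
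$$
|K|^2-G=s^n\Pi_K(p)+O(s^{n+1/2}).
$$
Therefore $\Pi_K(p)\geq\varepsilon$, which is (1).

Suppose instead that $G\equiv|K|^2$. By \eqref{boch}, $\tilde K=\DD(\si V)$ is parallel and orthogonal to $I$ in the interior. The tractor connection is smooth on $X$, so parallel transport along the lines of a collar extends $\tilde K$ to a smooth parallel tractor on $X$. Its scale is $x$ on $\Sigma_0$ and zero on the rest of $\partial X$. A parallel tractor on the boundary is determined by its scale. So $\tilde K=K$ along $\Sigma_0$, and $\tilde K$ would vanish along any other component of $\partial X$, which is impossible. Finally $\si V$ is a formal solution with $|\DD(\si V)|^2$ constant, so $\Pi_K\equiv0$. \epf

\subsection{Closed manifolds}\label{closed}
Let $(M,c,I)$ be closed with $|I|^2=1$, and let $\Sigma_0$ be a component of $\Sigma$. Write $X^\pm$ for the closure of the component of $\{\pm\si>0\}$ adjacent to $\Sigma_0$. Then $(X^\pm,c,\pm I)$ are PE manifolds. The construction in Lemma \ref{formal} works on a two-sided neighbourhood of $\Sigma_0$, and yields a single smooth $u$ that is a formal solution for both. The left side of \eqref{Pidef} does not involve $I$, while the scales of $X^\pm$ are $\pm\si$. So the invariants of the two sides are related by
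\begin{equation}\label{parity}
\Pi_K^-=(-1)^n\,\Pi_K^+ .
\end{equation}

\pfof{Theorem \ref{ext}} Let $K$ be a proper directed AE structure on $\Sigma_0$. Since $n$ is odd, \eqref{parity} and Theorem \ref{dich} force $\Pi_K^\pm\equiv0$. So $\partial X^\pm=\Sigma_0$, whence $M=X^+\cup X^-$ and $\Sigma=\Sigma_0$. Moreover $K$ extends to a parallel tractor on each side. Near $\Sigma_0$ both extensions are obtained by parallel transport of $K$ along transversal curves. So they form a smooth element of $\cK_c\cap I^\perp$.

Restriction is clearly injective, and it remains to see that the proper structures span $\cK_{\Sigma_0}$. This is trivial if $\dim\cK_{\Sigma_0}=1$. Otherwise there are two linearly independent scales, and some combination of them changes sign. Changing sign is an open condition, so the proper structures contain a non-empty open subset of $\cK_{\Sigma_0}$. \epf

\noindent{\bf Remark:} The word ``proper'' cannot be omitted. Take a compact hyperbolic $4$-manifold with non-empty totally geodesic boundary, attach funnels, and double across the conformal infinity. Each component of $\Sigma$ is then conformally Einstein. However $\cK_c=\RR I$, since the fundamental group of the hyperbolic manifold fixes no non-zero vector of $\RR^{4,1}$.

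\section{A construction of closed almost Einstein manifolds}\label{con}

In this section $r=d-2$, $n=r+1$ and $\ka=r-1$.

\subsection{The examples $S^2\times S^{d-2}$}\label{schw}
Fix $R_0>0$ and put $N=R^2+1-(R_0^n+R_0^{n-2})R^{2-n}$. For a suitable period of $\tau$,
$$
\g=N\,d\tau^2+N^{-1}dR^2+R^2g_{S^r},\qquad R\geq R_0,
$$
is the AdS-Schwarzschild metric on $\RR^2\times S^r$ \cite{HP}. Put $\xi=1/R$. If $n$ is even then $\xi^2N$ is an even polynomial in $\xi$. So $\xi^2\g$ extends to a smooth metric on the double $\{|\xi|\leq1/R_0\}=S^2\times S^r$, and $\xi$ is an AE scale. This proves part (1) of Theorem \ref{ex}.

\subsection{A family of static metrics}
Now let $r=2k$ with $k\in\{2,3,4\}$, so that $\ka\in\{3,5,7\}$ and $n$ is odd. Let $g_1,g_2$ be copies of the round metric on $S^k$ with $\Ric=\ka g_i$. We consider
\begin{equation}\label{ansatz}
\g=w^2N\,d\tau^2+N^{-1}dR^2+a^2g_1+b^2g_2,\qquad a=Re^{\phi},\quad b=Re^{-\phi},
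\end{equation}
where $w,N,\phi$ are functions of $R$. A dot will denote the derivative in $t=\log R$. We put $Q=nR^2+\ka\cosh2\phi$ and impose
\begin{equation}\label{ode}
\dot\phi=-y,\qquad N\dot y=\ka\sinh2\phi-Qy,\qquad \dot N=Q-(\ka+y^2)N,\qquad \dot w=y^2w .
\end{equation}
Differentiation shows that $Y:=\big(Q+(y^2-\ka)N\big)/(2R^2)$ then satisfies
\begin{equation}\label{Y}
\dot Y=n-(n+y^2)Y,\qquad\text{equivalently}\qquad \big(R^n(Y-1)\big)^{\textstyle\cdot}=-R^ny^2Y .
\end{equation}
Also, with $\Phi=wR^\ka N$,
\begin{equation}\label{Phi}
\dot\Phi=wR^\ka Q,\qquad (\Phi y)^{\textstyle\cdot}=\Theta\,\dot\Phi,\qquad
\Theta:=\frac{\ka\sinh2\phi}{Q}=\frac{\ka(a^2-b^2)}{\ka(a^2+b^2)+2na^2b^2}.
\end{equation}

These equations imply $\Ric=-n\g$. To see this, put $f=w\sqrt N$, let a prime denote $\sqrt N\,d/dR$, and put $H=(\log fR^r)'$. The Einstein equations are
\begin{gather*}
(\log a)''+H(\log a)'=n+\ka/a^2,\qquad (\log b)''+H(\log b)'=n+\ka/b^2,\\
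(\log f)''+H(\log f)'=n,\qquad f''/f+k\,a''/a+k\,b''/b=n .
\end{gather*}
The sum and difference of the first two are \eqref{Phi}. Since $f'=RwY$, the third is \eqref{Y}. The difference of the last two is $\dot w=y^2w$.

Given $0<p\leq q$, set $R_0=e^{t_0}=\sqrt{pq}$ and $\phi_0=\frac12\log(q/p)$. We solve \eqref{ode} with
$$
N=0,\qquad \phi=\phi_0,\qquad y=\Theta\qquad\text{at } t=t_0,
$$
so that initially $a=q$ and $b=p$. It is convenient to use $\psi=\phi/\phi_0$ and $\eta=y/\phi_0$, with $\psi(t_0)=1$. Their equations are smooth in $\phi_0$, including at $\phi_0=0$.

\begin{lemma}\label{exist}
This problem has a smooth solution on $[t_0,\infty)$, depending continuously on $(p,q)$, with $|y|<1$ and $0<N\leq Q/2$ for $t>t_0$. The function $\psi$ converges to a limit $\psi_\infty$, locally uniformly in $(p,q)$. On the set $\{\psi_\infty=0\}$ we have $\psi,\eta=O(R^{-n})$, again locally uniformly.
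\end{lemma}

\pf Multiply the vector field for $(t,\psi,\eta,N)$ by $N$. The initial conditions then lie on a manifold of equilibria, whose normal eigenvalues are $\pm Q$. By the invariant manifold theorem \cite{Fen}, each equilibrium has a smooth unstable curve, depending continuously on the equilibrium and on $\phi_0$. Along this curve $dN/dt=Q>0$ at $N=0$, so it gives a solution that is smooth in $t$ at $t_0$.

Clearly $N$ stays positive. By \eqref{Phi}, $y$ is a weighted average of earlier values of $\Theta$, so $|y|<1$. The quantity $Ny^2+\ka\cosh2\phi$ has derivative $-y^2(Q+(\ka+y^2)N)\leq0$, so $|\psi|\leq1$. At a point where $Q=2N$ we would have
$$
(Q-2N)^{\textstyle\cdot}\geq2nR^2+Q\big(\ka-3+(1-|y|)^2\big)>0,
$$
so $N\leq Q/2$. Hence the solution is global.

The equation for $N$ gives $C^{-1}R^2\leq N\leq R^2+C$ for $t\geq t_0+1$, with $C$ locally uniform. Thus
$$
\dot\eta=-(Q/N)\eta+O(R^{-2}|\psi|),\qquad Q/N\geq n-O(R^{-2}).
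$$
So if $\psi=O(R^{-j})$, with $j\geq0$ even, then $\eta=O(R^{-\min(j+2,n)})$; there is no resonance because $n$ is odd. The case $j=0$ gives the convergence of $\psi$. If $\psi_\infty=0$ then $\psi=\int_t^\infty\eta$, and we iterate. \epf

If $\tau$ has period $4\pi/(w\,dN/dR)(R_0)$, then \eqref{ansatz} is a smooth Einstein metric on $\RR^2\times S^k\times S^k$.

Put $\iota=\inf\psi$. This is a continuous function of $(p,q)$. Since $\psi$ and $\eta$ have no common zero, $\iota=0$ implies that $\psi>0$ everywhere and $\psi_\infty=0$. By \eqref{Y}, $Y$ is positive and bounded. So on the closed set $\{\iota=0\}$ the \emph{mass}
$$
\mu:=\lim_{t\to\infty}R^n(Y-1)=R_0^n\big(Y(t_0)-1\big)-\int_{t_0}^\infty R^ny^2Y\,dt
$$
is defined and continuous. Here
\begin{equation}\label{Y0}
Y(t_0)=\tfrac n2+\tfrac\ka4(p^{-2}+q^{-2}).
\end{equation}

\subsection{A solution of mass zero}

\begin{proposition}\label{zero}
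There exist $p<q$ with $\iota=0$ and $\mu=0$.
\end{proposition}

\pf For as long as $\phi\geq0$, the averaging property shows that $y\geq0$. Then $\Theta$ is non-increasing, and so $y\geq\Theta$. Also $(\log a)^{\textstyle\cdot}=1-y>0$ and $(\log b)^{\textstyle\cdot}=1+y\geq1$. We determine signs on the four sides of a quadrilateral in the $(p,q)$-plane. In the first two steps we may assume $p<q$, by the continuity of $\iota$.

\smallskip
\emph{Step 1: $\iota\geq0$ when $q=q_2:=2e^2$.} While $\phi\geq0$ we have $\dot y\leq-2(y-\Theta)$, because $Q/N\geq2$. By \eqref{Phi} we also have $\Theta\leq\min(1,4\phi)/(2b^2)$. Integrating from any $t_1$ gives
$$
\phi(t_1)-\phi(t)\leq\frac{y(t_1)}2+\frac{\min(1,4\phi(t_1))}{4\,b(t_1)^2}.
$$
If $p\geq2$, take $t_1=t_0$; the right side is at most $\phi_0/2$. If $p<2$, then $\phi\geq\frac12\log(q_2/2)=1$ up to the time $t_1$ at which $b=2$, and for this $t_1$ the right side is less than $1$. In both cases $\phi$ stays positive.

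\smallskip
\emph{Step 2: $\iota\leq0$ when $q=q_1$, for some small $q_1>0$.} For $\delta>0$ put $Q_\delta=n\delta^2+\ka\cosh2\delta$ and $N_\delta=e^{-\delta}(1-e^{-6})$. Since $\ka\leq7$, we can fix $\delta$ so small that $Q_\delta^2<8\ka N_\delta$. There is then $c_0>0$ with
$$
z^2-(Q_\delta z-2\ka)/N_\delta\geq c_0(1+z^2)\qquad\text{for all }z\in\RR .
$$

Suppose that $\phi>0$ for all $t$. While $\phi\geq\delta$ and $a\leq1$, \eqref{Phi} gives
$$
y\geq\Theta\geq c_\delta>0,\qquad 1-y\leq1-\Theta\leq6e^{-4\phi},
$$
with $c_\delta$ independent of $(p,q)$. Hence $|d\log a/d\phi|\leq6e^{-4\phi}/c_\delta$, and so $a\leq qe^{3/(2c_\delta)}$. For small $q$ there is therefore a time $t_1$ at which $\phi\leq\delta$ and $R\leq a\leq qe^{3/(2c_\delta)}$. Taking $q$ smaller still, independently of $p$, we have $\phi\leq\delta$ and $R\leq\delta$ on $[t_1,t_1+2+\pi/c_0]$.

On this interval $\int y^2\leq\int y\leq\delta$ and $\dot N\geq\ka-(\ka+y^2)N$. So $N\geq N_\delta$ from $t_1+2$ on. The function $z=y/\phi$ satisfies $Qz\geq2\ka$, because $y\geq\Theta$. Consequently
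$$
\dot z=z^2+\frac{\ka\phi^{-1}\sinh2\phi-Qz}{N}\geq z^2-\frac{Q_\delta z-2\ka}{N_\delta}\geq c_0(1+z^2)
$$
on an interval of length $\pi/c_0$. This is impossible, as $z$ is finite.

\smallskip
\emph{Step 3: $\mu>0$ when $\iota=0$ and $p=q$.} Here $y\equiv0$, so this follows from \eqref{Y0}.

\smallskip
\emph{Step 4: $\mu<0$ when $\iota=0$, $q_1\leq q\leq q_2$ and $p=\varepsilon$, for some small $\varepsilon>0$.} We have $\phi>0$ throughout, so $a\geq q_1$ and $b\leq R^2/q_1$. By \eqref{Phi} there is $R_1>0$, independent of $(p,q)$, such that $y\geq\Theta\geq\frac12$ for $R\leq R_1$. For small $p$ we have $R_0<R_1$, and \eqref{Y} gives
$$
Y|_{R=R_1}\leq\frac n{n+1/4}+Y(t_0)\,(R_0/R_1)^n .
$$
By \eqref{Y0} the last term is $O(p^{n/2-2})$, and $n\geq5$. So $Y<1$ at $R_1$ when $p$ is small. Since $R^n(Y-1)$ is non-increasing, $\mu<0$.

\smallskip
Now consider the quadrilateral $\{q_1\leq q\leq q_2,\ \varepsilon\leq p\leq q\}$, where $\varepsilon<q_1$. By Steps 3 and 4 and Tietze's theorem, $\mu$ extends from $\{\iota=0\}$ to a continuous function that is non-negative on the side $p=q$ and non-positive on the side $p=\varepsilon$. By Steps 1 and 2, $\iota$ has opposite weak signs on the other two sides. The Poincar\'e-Miranda theorem gives a common zero, and by Step 3 this has $p<q$. \epf

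\subsection{The examples $S^2\times S^k\times S^k$}
We glue the solution just found to a copy of itself, with the two spheres interchanged.

\medskip
\pfof{Theorem \ref{ex} (2)} Take the solution of Proposition \ref{zero}, and put $\xi=1/R$ and $\zeta=\xi^2$. By Lemma \ref{exist}, \eqref{Y} and $\mu=0$, the functions
$$
U=R^n\phi,\qquad Z=R^ny,\qquad \Lambda=R^{2n}(Y-1)
$$
are bounded. The definition of $Y$ gives
$$
\zeta N=\frac{\ka+\ka\zeta\cosh2\phi-2\zeta^n\Lambda}{\ka-\zeta^nZ^2},\qquad \phi^2=\zeta^nU^2 .
$$
So $\zeta N$ and $Q/N$ are smooth functions of $(\zeta,U,Z,\Lambda)$ near $\zeta=0$, and at $\zeta=0$ they equal $1$ and $n$ respectively. Thus \eqref{ode} and \eqref{Y} take the form
$$
\partial_\zeta Z=F(\zeta,U,Z,\Lambda),\qquad 2\zeta\partial_\zeta U+nU=Z,\qquad 2\zeta\partial_\zeta\Lambda+n\Lambda=Z^2(1+\zeta^n\Lambda),
$$
with $F$ smooth.

A bounded solution of $2\zeta\partial_\zeta v+nv=e$ is given by $v(\zeta)=\frac12\int_0^1\theta^{n/2-1}e(\theta\zeta)\,d\theta$, so it is as regular as $e$. Suppose that $U,Z,\Lambda$ are bounded, or are $C^j$, up to $\zeta=0$. The first and third equations show that $Z$ and $\zeta^n\Lambda$ are continuous, respectively $C^{j+1}$. Hence so are $U$ and $\Lambda$. By induction all three are smooth in $\zeta$. So is $\log w$, since $\partial_\zeta\log w=-\frac12\zeta^{n-1}Z^2$. We normalise $w=1$ at $\zeta=0$. Then
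$$
g:=\xi^2\g=w^2\,\zeta N\,d\tau^2+\frac{d\xi^2}{\zeta N}+e^{2\phi}g_1+e^{-2\phi}g_2,\qquad \phi=\xi^nU(\xi^2),
$$
extends smoothly across $\xi=0$.

Since $n$ is odd, $g$ is invariant under $\xi\mapsto-\xi$ combined with the interchange of the two spheres. It therefore defines a smooth metric on $\{|\xi|\leq1/R_0\}=S^2\times S^k\times S^k$. The metric $\xi^{-2}g$ is Einstein on both sides of $\xi=0$, so by continuity $\xi$ is an AE scale. Its zero set carries the special Einstein product metric $(g_1+g_2)+d\tau^2$. \epf

\section{Sphere products at infinity: classification}\label{class}

\subsection{Poincar\'e-Einstein fillings}
Let $\Sigma_0=S^r\times B$ be a special Einstein product, with product metric $\gamma$. Its Schouten tensor is $\frac12(g_{S^r}-g_B)$. So each linear function $x$ on $S^r$ is the scale of a parallel tractor $K_x=(x,dx,\frac12x)$. The standard coordinates give orthonormal tractors $K_1,\dots,K_{r+1}$.

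\begin{lemma}\label{split}
Let $(W,c,I)$ be a closed directed AE manifold, or a PE manifold, with $|I|^2=1$ and $\Sigma=S^r\times B$. If $K_1,\dots,K_{r+1}$ extend to parallel tractors on $W$ orthogonal to $I$, then $W$ is the standard example $S^{r+1}\times B$, respectively its half $S^{r+1}_+\times B$.
\end{lemma}

\pf Put $K_0=I$. The scales of $K_0,\dots,K_{r+1}$ have no common zero. So there is a metric $g\in c$ in which $K_i=(f_i,df_i,\nu_i)$ with $\sum f_i^2=1$. Orthonormality reads
$$
\delta_{ij}=\langle df_i,df_j\rangle+f_i\nu_j+f_j\nu_i .
$$
Contracting once and then twice with $f$ gives $\nu_i=f_i/2$. So $\langle df_i,df_j\rangle=\delta_{ij}-f_if_j$, and $f=(f_i)$ is a Riemannian submersion to $S^{r+1}$. In the PE case it maps to the hemisphere $f_0\geq0$, and $\partial W$ is the preimage of the equator.

From $\nabla^2f_i=-f_i(P+\frac12g)$ and $\sum f_i\,df_i=0$ we see that $\sum df_i\otimes df_i$ is parallel. Hence the horizontal and vertical distributions are parallel. As $W$ is compact and the base is simply connected, horizontal lifting identifies $(W,g)$ with the Riemannian product of the base and a fibre. Along $\Sigma$, $g$ induces $\gamma$ and $f$ is the projection to $S^r$. So the fibre is $(B,g_B)$. The scale of $I$ is the linear coordinate $f_0$. \epf

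\pfof{Theorem \ref{pe}} In normal form, the half of the standard example is
$$
g^*=\rho^{-2}\big(d\rho^2+(1-\rho^2/4)^2g_{S^r}+(1+\rho^2/4)^2g_B\big).
$$
For $x$ linear, $V^*=(\rho^{-1}-\rho/4)x$ satisfies $\nabla^2V^*=V^*g^*$ and $|dV^*|^2-(V^*)^2=|K_x|^2$. Lemma \ref{comp} shows that the tensor $T$ in \eqref{Tdef} is trace-free, and that
\begin{equation}\label{PiT}
\Pi_{K_x}=T(\nabla x,\nabla x)\qquad\text{along }\{x=0\}.
\end{equation}

Suppose that $T(v,v)\leq0$ for some unit vector $v$ tangent to $S^r$. There is a linear function $x$ which vanishes at the base point of $v$ and has gradient $v$ there. By \eqref{PiT} and Theorem \ref{dich}, $\partial X=\Sigma_0$ and $K_x$ extends. So there is $V=u/\si$, with $u$ a smooth extension of $x$, such that $\nabla^2V=V\g$ and $|dV|^2=1+V^2$.

Write $V=\sinh\ell$. Then $|d\ell|=1$ and $\nabla^2\ell=\tanh\ell\,(\g-d\ell^2)$. Near a boundary point where $x>0$, the function
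$$
\varrho=2e^{-\ell}=\frac{2\si}{u+\sqrt{\si^2+u^2}}
$$
is a smooth defining function, and the equations for $\ell$ give
$$
\g=\varrho^{-2}\big(d\varrho^2+(1+\varrho^2/4)^2x^{-2}\gamma\big).
$$
The same argument applies to $g^*$ and $V^*$. So near that point $\g$ and $g^*$ are isometric by a diffeomorphism fixing the boundary, and their normal forms with respect to $\gamma$ agree. Thus $T=0$ where $x>0$. The same holds where $x<0$, and so $T\equiv0$.

Now \eqref{PiT} and Theorem \ref{dich} show that all the $K_i$ extend, and Lemma \ref{split} applies. \epf

\subsection{The closed case}
Our final result contains Theorem \ref{main}, together with its substitute in odd dimensions.

\begin{theorem}\label{global}
Let $(M^d,c,I)$ be a closed directed AE manifold with $|I|^2=1$, and suppose that a component $\Sigma_0$ of $\Sigma$ is conformal to a special Einstein product $S^r\times B$. Assume either that $d$ is even, or that $T(v,v)=0$ for a single non-zero vector $v$ tangent to $S^r$, where $T$ is computed on one side of $\Sigma_0$. Then $(M,c,I)$ is the standard example on $S^{r+1}\times B$.
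\end{theorem}

\pf Let $T^\pm$ be the tensors \eqref{Tdef} of the PE manifolds $X^\pm$ of Section \ref{closed}. By \eqref{parity} and \eqref{PiT},
$$
T^-(v,v)=(-1)^nT^+(v,v)
$$
for all $v$ tangent to $S^r$. Both $T^\pm(v,v)$ are non-negative by Theorem \ref{pe}. So under either hypothesis they both vanish for some $v\neq0$. By Theorem \ref{pe} again, $\partial X^\pm=\Sigma_0$ and the $K_i$ extend to each side. As in the proof of Theorem \ref{ext}, the extensions fit together to give parallel tractors on $M=X^+\cup X^-$. The result follows from Lemma \ref{split}. \epf

\noindent The examples of Section \ref{schw} show that in odd dimensions the condition on $T$ cannot be dropped.

\end{document}
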